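\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\zzz}{\mathbf{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\aff}{\widetilde{S}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\DES}{\mathrm{DES}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Bound}{\mathrm{Bound}}

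\title{A short proof of Zhu's affine permutation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu introduced graded quotients $R_{n,a,b}$ of $\QQ[x_1,\dots,x_n]$ and, for
$n\le a+b\le n+2$, $a>0$ and $0<b<n$, expressed their graded Frobenius
characteristics as sums over affine permutations of bounded displacement. We give
a short, self-contained proof. We decompose the algebras with $a+b=n+1$ in two
ways. Comparing the decompositions shows that the difference between the two sides
of the formula is monotone along the line $a+b=n$, and this difference vanishes at
both ends of the line. No passage to the limit $a\to\infty$ is needed. The
argument also proves Zhu's closed formula for all $a+b\ge n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\QQ[\xxx_n]=\QQ[x_1,\dots,x_n]$, graded by total degree and equipped with the
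permutation action of $\symm_n$. For $S\subseteq[n]$, write $e_r(S)$ for the
elementary symmetric polynomial of degree $r$ in the variables $x_i$ with $i\in S$.
This paper concerns the following algebras, which are due to Zhu~\cite{Zhu}.

\begin{definition}\label{def:R}
For $n>0$ and $a,b\ge0$, set
\[
I_{n,a,b}\coloneqq\langle x_i^a,\ e_b([n]\setminus\{i\}) : i\in[n]\rangle,
\qquad
R_{n,a,b}\coloneqq\QQ[\xxx_n]/I_{n,a,b}.
\]
The graded Frobenius characteristic $\grFrob(R_{n,a,b};q)$ is denoted by
$\F_{n,a,b}$.
\end{definition}

They are to be compared with generating functions for affine permutations. The
notation used here is explained in Section~\ref{sec:background}.

\begin{definition}\label{def:G}
For $n>0$ and integers $a,b$, set
\[
\PP_{n,a,b}\coloneqq\{f\in\aff_n^0 : i-a<f(i)<i+b\text{ for all }i\in\ZZ\},
\qquad
\G_{n,a,b}\coloneqq\sum_{f\in\PP_{n,a,b}}q^{\ell(f)}\cdot F_{\DES(f),n}.
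\]
\end{definition}

\subsection{Main results about affine permutations and positroids}

Postnikov~\cite{Postnikov} decomposed the totally nonnegative Grassmannian into
cells indexed by positroids, and Williams~\cite{Williams} counted these cells by
dimension. Knutson, Lam, and Speyer~\cite{KLS} indexed the associated complex
varieties by bounded affine permutations, in such a way that length equals
codimension. The main theorem of \cite{Zhu} lifts this enumeration to graded
representations of $\symm_n$. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.4]{Zhu}; Corollary~\ref{cor:main} below}]
\label{thm:main}
If $a>0$, $0<b<n$, and $a+b\in\{n,n+1,n+2\}$, then
\[
\F_{n,a,b}=\G_{n,a,b}.
\]
\end{theorem}

Zhu derives Theorem~\ref{thm:main} from a formula valid for every $a\ge n-b$. We
prove that formula as well.

\begin{theorem}[{\cite[Theorem~5.11]{Zhu}; Corollary~\ref{cor:closed} below}]
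\label{thm:closed}
If $0<b<n$ and $a+b\ge n$, then
\[
\F_{n,a,b}=\sum_{m=0}^{b-1}
h_m\big[(q^{n-b}+\dots+q^{a-1})\,\zzz\big]\cdot\G_{n-m,\,n-b,\,b-m}.
\]
\end{theorem}

In \cite{Zhu}, these results link the algebras $R_{n,a,b}$ to the Eulerian
quasisymmetric functions of Shareshian and Wachs~\cite{SW} and, through work of
Liao and Zhu~\cite{LZ}, to the Theta and Delta operators. We do not repeat those
applications.

\subsection{Earlier work and the new argument}

The only earlier proof known to us is the one in \cite{Zhu}. It starts from a
recursion in $a$, obtained from a filtration and an injectivity argument. That
recursion is inverted and iterated, which reduces the problem to the
infinite-dimensional algebras with $a=\infty$. A second filtration bounds these
from above, and a multinomial identity for sums over lattice paths shows that the
bound is attained. A further induction verifies that the formula of
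Theorem~\ref{thm:closed} obeys the same recursions.

We keep three ideas of \cite{Zhu}: the recursion in $a$, the filtration by
products of the polynomials $e_{b-1}([n]\setminus\{i\})$, and the deletion of
fixed points from affine permutations. The effect of this deletion on length goes
back to Williams~\cite[Section~5]{Williams}. Bounding the layers of a filtration
and then forcing equality is a familiar method, used for instance by Garsia and
Procesi~\cite{GP}. The following three points are new.
\begin{itemize}
\item The recursion in $a$ comes from a direct sum decomposition of the defining
ideal, so it needs no filtration and no injectivity argument.
\item The second filtration can be applied directly to the finite-dimensional
algebras with $a+b=n+1$. This requires one extra relation, which is found by
evaluating a polynomial at one of its roots.
\item Put $\delta_a=\F_{n,a,n-a}-\G_{n,a,n-a}$. By induction on $n$, the two
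decompositions give
\[
0=\delta_1\le\delta_2\le\dots\le\delta_{n-1}=0 .
\]
This chain replaces the inversion, the limit, the lattice path computation, and
the final induction of \cite{Zhu}.
\end{itemize}
No result of \cite{Zhu} is assumed. The proofs of Theorems~\ref{thm:main}
and~\ref{thm:closed} quote only the textbook facts in
Subsections~\ref{subsec:qsym} and~\ref{subsec:sym}.

\subsection{Outline}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:a} proves a
recursive formula for $\F_{n,a,b}$ that lowers $a$, and Section~\ref{sec:b} proves
a recursive bound that lowers $b$. Section~\ref{sec:G} shows that $\G_{n,a,b}$
satisfies both relations with equality. Section~\ref{sec:closed} deduces the two
theorems, and Section~\ref{sec:future} poses a question.

\section{Background}\label{sec:background}

\subsection{Quasisymmetric functions}\label{subsec:qsym}

Our (quasi)symmetric functions are in the variables $\zzz=(z_1,z_2,\dots)$ and
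have coefficients in $\QQ[q]$. We write $\Phi\le\Psi$ if every monomial in $q$ and
$\zzz$ has a nonnegative coefficient in $\Psi-\Phi$. For $D\subseteq[n-1]$, the
\emph{fundamental quasisymmetric function} is
\[
F_{D,n}\coloneqq\sum_{\substack{i_1\le\dots\le i_n\\ j\in D\,\Rightarrow\,i_j<i_{j+1}}}
z_{i_1}\cdots z_{i_n}.
\]
Thus $F_{\varnothing,n}$ is the complete homogeneous symmetric function $h_n$.

The \emph{descent set} of a word $w=w_1\cdots w_n$ is
$\DES(w)\coloneqq\{i\in[n-1]:w_i>w_{i+1}\}$. Let $u$ be a word of $N$ distinct
integers and $v$ an increasing word of $m$ integers, all smaller than the letters
of $u$. The shuffle rule \cite[Exercise~7.93]{Stanley} says that
\begin{equation}\label{eq:shuffle}
\sum_{w}F_{\DES(w),N+m}=h_m\cdot F_{\DES(u),N},
\end{equation}
where $w$ runs over the shuffles of $u$ and $v$.

Let $\rho$ be the $\QQ[q]$-linear map sending $F_{D,n}$ to $F_{n-D,n}$, where
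$n-D=\{n-i:i\in D\}$. In any finite number of variables, $\rho$ just reverses the
order of the variables. Hence $\rho$ is multiplicative and fixes each $h_m$.

\subsection{Symmetric functions and representations of symmetric groups}
\label{subsec:sym}

We use three standard properties of $\grFrob$ for finite-dimensional graded
modules; see \cite[Chapter~I, Sections~7--8 and Appendix~A]{Macdonald}.
\begin{itemize}
\item It is additive in short exact sequences, and $\grFrob(M;q)\ge0$ for all $M$.
\item Inducing $A\otimes B$ from $\symm_m\times\symm_{n-m}$ to $\symm_n$ gives a
module with characteristic $\grFrob(A;q)\cdot\grFrob(B;q)$.
\item For a graded vector space $W$ with Hilbert series $\Hilb(W;q)$, the
$\symm_m$-module $W^{\otimes m}$ has characteristic $h_m[\Hilb(W;q)\,\zzz]$.
\end{itemize}
The brackets denote plethystic substitution. In particular,
$h_m[q^k\zzz]=q^{mk}h_m$, and $h_m[0]=0$ for $m>0$.

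\subsection{Affine permutations}\label{subsec:affine}

A bijection $f:\ZZ\to\ZZ$ with $f(i+n)=f(i)+n$ for all $i$ is called an
\emph{affine permutation of period $n$}. Those whose \emph{average displacement}
$\frac1n\sum_{i=1}^n(f(i)-i)$ equals $k$ form the set $\aff_n^k$. An
\emph{inversion} of $f$ is a pair of integers $i<j$ with $f(i)>f(j)$. The
\emph{length} $\ell(f)$ is the number of inversions up to simultaneous translation
by multiples of $n$. We put $\DES(f)\coloneqq\DES(f(1)\cdots f(n))$. Adding $k$ to
all values is a bijection $\aff_n^0\to\aff_n^k$ that preserves $\ell$ and $\DES$.

The next lemma is the juggler's rule that the number of balls is the average
throw~\cite{BEGW}.

\begin{lemma}\label{lem:balls}
Suppose that $g\in\aff_n^k$ and $g(i)\ge i$ for all $i$. Then for every
$p\in\ZZ$, the set $B_p(g)\coloneqq\{j\in\ZZ:j\le p<g(j)\}$ has $k$ elements.
\end{lemma}

\begin{proof}
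If $g(p)=p$, then $B_p(g)=B_{p-1}(g)$. Otherwise $B_p(g)$ is obtained from
$B_{p-1}(g)$ by removing $g^{-1}(p)$ and adding $p$. So all these finite sets have
the same size $\beta$. Each $j$ lies in $g(j)-j$ of them. Counting the pairs
$(j,p)$ with $j\in B_p(g)$ up to translation by multiples of $n$ gives
$n\beta=\sum_{j=1}^n(g(j)-j)=nk$.
\end{proof}

\subsection{Technical identities and notation}

For $S\subseteq[n]$, let $\QQ[\xxx_S]=\QQ[x_i:i\in S]$. Replacing $[n]$ by $S$ in
Definition~\ref{def:R} defines an ideal $I_{S,a,b}\subseteq\QQ[\xxx_S]$ and a
quotient $R_{S,a,b}$. We also set
\[
E_S(t)\coloneqq\prod_{i\in S}(t+x_i)=\sum_{r=0}^{|S|}e_r(S)\,t^{|S|-r}.
\]

\begin{lemma}[{cf.\ \cite[Lemma~2.3]{Zhu}}]\label{lem:higher}
If $0<b<|S|$, then the ideal $\langle e_b(S\setminus\{i\}):i\in S\rangle$ contains
$e_r(S)$ and $e_r(S\setminus\{i\})$ for all $r\ge b$ and $i\in S$.
\end{lemma}

\begin{proof}
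The case $r=b$ follows from $(|S|-b)\,e_b(S)=\sum_{i\in S}e_b(S\setminus\{i\})$.
To pass from $r$ to $r+1$, use
\[
(r+1)\,e_{r+1}(S)=\sum_{i\in S}x_i\,e_r(S\setminus\{i\}),
\qquad
e_{r+1}(S\setminus\{i\})=e_{r+1}(S)-x_i\,e_r(S\setminus\{i\}).\qedhere
\]
\end{proof}

\section{A recursive formula for $\F_{n,a,b}$ in the parameter $a$}\label{sec:a}

In this section we fix integers $k\ge c>0$. Later $c$ will be $n-b$.

\begin{definition}\label{def:J}
For $S\subseteq[n]$, let $J_S\subseteq\QQ[\xxx_S]$ be the ideal generated by the
coefficients of $t^0,\dots,t^{c-1}$ in the polynomials $E_{S'}(t)$, where
$S'\subseteq S$ and $|S\setminus S'|\le1$.
\end{definition}

If $|S|\le c$, one of these polynomials is monic of degree less than $c$. If
$|S|>c$, Lemma~\ref{lem:higher} applies with $b=|S|-c$. Therefore
\begin{equation}\label{eq:J}
J_S=\begin{cases}
\QQ[\xxx_S],&|S|\le c,\\
\langle e_{|S|-c}(S\setminus\{i\}):i\in S\rangle,&|S|>c.
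\end{cases}
\end{equation}

\begin{lemma}\label{lem:sandwich}
For $j\in S$, we have
\[
x_j^c\,J_{S\setminus\{j\}}\ \subseteq\ J_S\ \subseteq\
\bigoplus_{d\ge0}x_j^d\,J_{S\setminus\{j\}}.
\]
\end{lemma}

\begin{proof}
Let $S'\subseteq S\setminus\{j\}$ omit at most one element of $S\setminus\{j\}$.
Since $t+x_j$ divides $x_j^c-(-t)^c$, the polynomial $x_j^cE_{S'}(t)$ is congruent
modulo $t^c$ to a multiple of $E_{S'\cup\{j\}}(t)$. So its coefficients of
$t^0,\dots,t^{c-1}$ lie in $J_S$, which proves the first inclusion.

Each $E_{S'}(t)$ in the definition of $J_S$ is a multiple of
$E_{S'\setminus\{j\}}(t)$, which occurs in the definition of
$J_{S\setminus\{j\}}$. Hence $J_S\subseteq J_{S\setminus\{j\}}\cdot\QQ[\xxx_S]$,
which is the second inclusion.
\end{proof}

Call a monomial $\mu$ \emph{high} if all its nonzero exponents are at least $k$,
and let $\supp(\mu)$ be the set of indices of the variables dividing it. The
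monomial $1$ is high. Let $V_U$ be the span of the monomials in $\QQ[\xxx_U]$
whose exponents are all less than $k$. Separating the large exponents of a
monomial from the small ones gives
\begin{equation}\label{eq:poly-split}
\QQ[\xxx_S]=\bigoplus_{\mu}\mu\cdot V_{U},\qquad U=S\setminus\supp(\mu),
\end{equation}
where $\mu$ runs over the high monomials in $\QQ[\xxx_S]$. The ideal $J_S$ splits
in the same way.

\begin{lemma}\label{lem:split}
With $\mu$ and $U$ as in \eqref{eq:poly-split}, we have
$J_S=\bigoplus_{\mu}\mu\cdot(J_U\cap V_U)$.
\end{lemma}

\begin{proof}
Call the right-hand side $J'_S$. Since $k\ge c$, repeated use of the first
inclusion in Lemma~\ref{lem:sandwich} gives $J'_S\subseteq J_S$.

We prove that every $g\in J_S$ lies in $J'_S$ by induction on $|S|$ and then on
the number of terms of $g$. This is clear if $g\in V_S$. Otherwise there are
$j\in S$ and $d\ge k$ such that the coefficient
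$g_d\in\QQ[\xxx_{S\setminus\{j\}}]$ of $x_j^d$ in $g$ is nonzero. The second
inclusion in Lemma~\ref{lem:sandwich} and the induction on $|S|$ give
$g_d\in J_{S\setminus\{j\}}=J'_{S\setminus\{j\}}$. Hence
$x_j^dg_d\in J'_S\subseteq J_S$. Now $g-x_j^dg_d$ is an element of $J_S$ with
fewer terms than $g$, so it lies in $J'_S$, and so does $g$.
\end{proof}

\begin{proposition}\label{prop:a}
If $0<b<n$ and $n-b\le k\le a$, then
\[
\F_{n,a,b}=\sum_{m=0}^{b-1}h_m\big[(q^k+\dots+q^{a-1})\,\zzz\big]\cdot
\F_{n-m,\,k,\,b-m}.
\]
In particular, if $0<b<n$ and $a+b>n$, the choice $k=a-1$ gives
\begin{equation}\label{eq:FA}
\F_{n,a,b}=\sum_{m=0}^{b-1}q^{m(a-1)}\cdot h_m\cdot\F_{n-m,\,a-1,\,b-m}.
\end{equation}
\end{proposition}

\begin{proof}
Take $c=n-b$. As $a\ge k$, the ideal $\langle x_i^a:i\in S\rangle$ is the sum of
those summands of \eqref{eq:poly-split} in which $\mu$ has an exponent at least
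$a$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:quot-split}
\QQ[\xxx_S]\big/\big(J_S+\langle x_i^a:i\in S\rangle\big)\ \cong\
\bigoplus_\mu\mu\cdot\frac{V_U}{J_U\cap V_U},
\end{equation}
where now all nonzero exponents of $\mu$ lie in $\{k,\dots,a-1\}$. This
isomorphism respects degrees and permutations of the variables.

If we put $k$ in place of $a$, only $\mu=1$ remains in \eqref{eq:quot-split}.
Together with \eqref{eq:J}, this shows that $V_U/(J_U\cap V_U)$ is
$R_{U,k,|U|-c}$ when $|U|>c$, and is zero otherwise.

Now apply \eqref{eq:quot-split} to $S=[n]$, and group the summands by
$T=\supp(\mu)$. With $W=\mathrm{span}\{x^k,\dots,x^{a-1}\}$, we get
\[
R_{n,a,b}\cong\bigoplus_{m=0}^{b-1}\ \bigoplus_{T\in\binom{[n]}{m}}
W^{\otimes T}\otimes R_{[n]\setminus T,\,k,\,b-m}.
\]
The inner sum is the module induced from $W^{\otimes m}\otimes R_{n-m,k,b-m}$, so
the formula follows from Subsection~\ref{subsec:sym}.
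\end{proof}

Equation~\eqref{eq:FA} is \cite[Proposition~3.4]{Zhu}.

\section{A recursive bound for $\F_{n,a,b}$ in the parameter $b$}\label{sec:b}

We now restrict to $a+b=n+1$. In this case, multiplication by
$e_{b-1}([n]\setminus\{i\})$ removes the variable $x_i$ and lowers $a$ by one, in
the following sense.

\begin{lemma}\label{lem:step}
Let $a\ge1$, $b\ge2$, and $|S|=a+b-1$. For $i\in S$, the element
$y=e_{b-1}(S\setminus\{i\})$ of $R_{S,a,b}$ is annihilated by $x_i$ and by
$I_{S\setminus\{i\},\,a-1,\,b}$.
\end{lemma}

\begin{proof}
We compute in $R_{S,a,b}$. If $a=1$, all variables vanish and $y=0$. Let $a\ge2$,
so that $b<|S|$ and Lemma~\ref{lem:higher} applies. Then
\[
x_i\,y=e_b(S)-e_b(S\setminus\{i\})=0 .
\]
Let $j\in S\setminus\{i\}$. Since $x_iy=0$, we have
$e_b(S\setminus\{i,j\})\,y=e_b(S\setminus\{j\})\,y=0$. Finally, $-x_j$ is a root
of $E_{S\setminus\{i\}}(t)$, so
\[
\sum_{r=0}^{a+b-2}e_r(S\setminus\{i\})\,(-x_j)^{a+b-2-r}=0 .
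\]
The terms with $r\ge b$ vanish by Lemma~\ref{lem:higher}, and the terms with
$r\le b-2$ vanish because $x_j^a=0$. The remaining term gives $x_j^{a-1}y=0$.
\end{proof}

The filtration in the next proof is the one that \cite[Section~4]{Zhu} uses for
$a=\infty$.

\begin{proposition}\label{prop:b}
If $a,b\ge2$ and $n=a+b-1$, then
\begin{equation}\label{eq:FB}
\F_{n,a,b}\le\sum_{m=0}^{a-1}q^{m(b-1)}\cdot h_m\cdot\F_{n-m,\,a-m,\,b-1}.
\end{equation}
\end{proposition}

\begin{proof}
In $R=R_{n,a,b}$, put $y_i=e_{b-1}([n]\setminus\{i\})$ and $y_T=\prod_{i\in T}y_i$
for $T\subseteq[n]$. Throughout the proof, $m=|T|$ and $U=[n]\setminus T$.

\smallskip
\noindent\textbf{Claim.} If $m\le a$, then $y_T$ is annihilated by every $x_i$
with $i\in T$ and by $I_{U,a-m,b}$.
\smallskip

This is clear for $T=\varnothing$. Suppose that it holds for $T$, with $m<a$, and
let $i\in U$. Then $y_TR$ is a module over $R_{U,a-m,b}$, on which $y_i$ acts as
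$e_{b-1}(U\setminus\{i\})$. Since $|U|=(a-m)+b-1$, Lemma~\ref{lem:step} gives the
claim for $T\cup\{i\}$. The claim follows by induction.

Let $L_m$ be the ideal of $R$ generated by the $y_T$ with $|T|=m$. When $m=a$, the
set $U$ has $b-1>0$ elements, so $I_{U,0,b}$ contains $1$ and $y_T=0$. We thus
have an $\symm_n$-stable filtration
\[
R=L_0\supseteq L_1\supseteq\dots\supseteq L_a=0 .
\]
For $m<a$, consider the map
\begin{equation}\label{eq:surj}
\bigoplus_{T\in\binom{[n]}{m}}R_{U,\,a-m,\,b-1}\longrightarrow L_m/L_{m+1},
\qquad (g_T)_T\longmapsto\sum_T g_T\,y_T .
\end{equation}
It is well defined, because for $j\in U$ the claim gives $x_j^{a-m}y_T=0$ and
$e_{b-1}(U\setminus\{j\})\,y_T=y_jy_T\in L_{m+1}$. It is surjective, because
$x_iy_T=0$ for $i\in T$. It is also $\symm_n$-equivariant and raises degrees by
$m(b-1)$. Hence $\grFrob(L_m/L_{m+1};q)$ is at most the $m$-th term of
\eqref{eq:FB}. Summing over $m$ proves the proposition.
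\end{proof}

\section{Recursive formulas for $\G_{n,a,b}$}\label{sec:G}

The combinatorial counterpart of \eqref{eq:FA} comes from deleting fixed points,
as in \cite[Section~5]{Williams} and \cite[Lemma~5.7]{Zhu}.

\begin{proposition}\label{prop:GA}
If $0<b<n$ and $a+b\in\{n+1,n+2\}$, then
\begin{equation}\label{eq:GA}
\G_{n,a,b}=\sum_{m=0}^{b-1}q^{m(a-1)}\cdot h_m\cdot\G_{n-m,\,a-1,\,b-m}.
\end{equation}
\end{proposition}

\begin{proof}
Put $k=a-1>0$. Let $\prec$ stand for $<$ if $a+b=n+1$, and for $\le$ if $a+b=n+2$.
For $0\le m<n$ and $N=n-m$, adding $k$ to all values identifies
\begin{align*}
\PP_{n,a,b}\quad&\text{with}\quad
X\coloneqq\{g\in\aff_n^k: i\le g(i)\prec i+n\text{ for all }i\},\\
\PP_{N,a-1,b-m}\quad&\text{with}\quad
Y_m\coloneqq\{u\in\aff_N^k: i<u(i)\prec i+N\text{ for all }i\}.
\end{align*}
The set $\PP_{N,a-1,b-m}$ is empty for $m\ge b$, because its elements would have
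negative average displacement.

\textbf{The bijection.} Fix $T\subsetneq[n]$ with $|T|=m$. Let
$\iota:\ZZ\to\ZZ\setminus(T+n\ZZ)$ be the increasing bijection that maps $[N]$
onto $[n]\setminus T$. It satisfies $\iota(i+N)=\iota(i)+n$. The rule
$u=\iota^{-1}g\iota$ matches the affine permutations $g$ of period $n$ whose fixed
set is $T+n\ZZ$ with the affine permutations $u$ of period $N$ that have no fixed
points. Since $\iota$ is increasing, $g$ obeys the inequalities defining $X$ if
and only if $u$ obeys those defining $Y_m$. In that case $\iota$ maps $B_p(u)$
onto $B_{\iota(p)}(g)$, so $g$ and $u$ have the same average displacement by
Lemma~\ref{lem:balls}. The identity is not in $X$, as $k>0$. Therefore
$g\mapsto(T,u)$ is a bijection
\[
X\longrightarrow\bigsqcup_{m=0}^{b-1}\binom{[n]}{m}\times Y_m .
\]

\textbf{Length.} The inversions of $g$ that involve no fixed point correspond to
the inversions of $u$. A fixed point $p$ is never the first entry of an inversion,
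since $g(j)\ge j$ for all $j$. It is the second entry of the inversion $(j,p)$
exactly when $j\in B_p(g)$. By Lemma~\ref{lem:balls}, $\ell(g)=\ell(u)+mk$.

\textbf{Descents.} Let $i\in[n-1]$. If $i\in T$, then $g(i)=i<g(i+1)$. If
$i\notin T$ and $i+1\in T$, then $g(i)>i$ and $g(i)\ne i+1$, so $g(i)>g(i+1)$. If
neither $i$ nor $i+1$ lies in $T$, then $g(i)$ and $g(i+1)$ compare as the
corresponding adjacent letters of $u(1)\cdots u(N)$ do. Thus $\DES(g)$ is the
descent set of the shuffle of $u(1)\cdots u(N)$ with an increasing word of $m$
smaller letters placed in the positions $T$.

By \eqref{eq:shuffle}, the sum of $q^{\ell(g)}F_{\DES(g),n}$ over all $T$, for a
fixed $u\in Y_m$, is $q^{mk}h_m\cdot q^{\ell(u)}F_{\DES(u),N}$. Summing over $u$
and $m$ gives \eqref{eq:GA}.
\end{proof}

A reflection turns this into the counterpart of \eqref{eq:FB}.

\begin{corollary}\label{cor:GB}
If $a,b\ge2$ and $n=a+b-1$, then
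\begin{equation}\label{eq:GB}
\G_{n,a,b}=\sum_{m=0}^{a-1}q^{m(b-1)}\cdot h_m\cdot\G_{n-m,\,a-m,\,b-1}.
\end{equation}
\end{corollary}

\begin{proof}
For an affine permutation $f$ of period $N$, set $f^*(i)=N+1-f(N+1-i)$. The
involution $f\mapsto f^*$ negates displacements, preserves length, and satisfies
$\DES(f^*)=N-\DES(f)$. Hence $\rho(\G_{N,r,s})=\G_{N,s,r}$ for all $N,r,s$. Now
apply $\rho$ to the expansion \eqref{eq:GA} of $\G_{n,b,a}$.
\end{proof}

\section{Closed formulae for $\F_{n,a,b}$}\label{sec:closed}

We first treat the line $a+b=n$, from which everything else follows.

\begin{theorem}\label{thm:line}
For $0<a<n$, we have $\F_{n,a,n-a}=\G_{n,a,n-a}$.
\end{theorem}

\begin{proof}
We use induction on $n\ge2$. Put $\delta_a=\F_{n,a,n-a}-\G_{n,a,n-a}$.

The ideal $I_{n,1,n-1}$ contains every variable. So does $I_{n,n-1,1}$, by
Lemma~\ref{lem:higher} and the identity $x_i=e_1([n])-e_1([n]\setminus\{i\})$.
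Both quotients are therefore $\QQ$, with characteristic $h_n$. The displacements
of an element of $\PP_{n,1,n-1}$ are all nonnegative, and those of an element of
$\PP_{n,n-1,1}$ are all nonpositive. As the average displacement is zero, both
sets contain only the identity, which contributes $F_{\varnothing,n}=h_n$. Hence
$\delta_1=\delta_{n-1}=0$. This settles $n=2$.

Let $2\le a\le n-1$, and put $b=n+1-a$, so that $2\le b<n$. Subtract
\eqref{eq:GA} from \eqref{eq:FA}, and subtract \eqref{eq:GB} from \eqref{eq:FB}.
Every term with $m\ge1$ is indexed by a triple $(n',a',b')$ with $a',b'>0$ and
$a'+b'=n'<n$, so these terms cancel by induction. The terms with $m=0$ leave
\[
\delta_{a-1}=\F_{n,a,b}-\G_{n,a,b}\le\delta_a .
\]
Thus $0=\delta_1\le\delta_2\le\dots\le\delta_{n-1}=0$, and every $\delta_a$ is
zero.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:main}]\label{cor:main}
If $a>0$, $0<b<n$, and $a+b\in\{n,n+1,n+2\}$, then $\F_{n,a,b}=\G_{n,a,b}$.
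\end{corollary}

\begin{proof}
The case $a+b-n=0$ is Theorem~\ref{thm:line}. If $a+b-n$ is $1$ or $2$, then
\eqref{eq:FA} and \eqref{eq:GA} expand the two sides in the same way. Each triple
$(n-m,a-1,b-m)$ in these expansions satisfies the hypotheses, and its value of
$a+b-n$ is smaller by one. So the case $1$ follows from the case $0$, and the case
$2$ from the case $1$.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:closed}]\label{cor:closed}
If $0<b<n$ and $a+b\ge n$, then
\[
\F_{n,a,b}=\sum_{m=0}^{b-1}
h_m\big[(q^{n-b}+\dots+q^{a-1})\,\zzz\big]\cdot\G_{n-m,\,n-b,\,b-m}.
\]
\end{corollary}

\begin{proof}
Take $k=n-b$ in Proposition~\ref{prop:a}, and apply Theorem~\ref{thm:line} to each
term.
\end{proof}

Let $\Bound(k,n)$ be the set of $g\in\aff_n^k$ with $i\le g(i)\le i+n$ for all
$i$. These index the positroid varieties in the Grassmannian of $k$-planes in
$\mathbb{C}^n$, and the variety indexed by $g$ has codimension $\ell(g)$
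\cite[Theorem~5.9]{KLS}. So the following Hilbert series counts positroid
varieties by codimension.

\begin{corollary}[{\cite[Theorem~1.5]{Zhu}}]\label{cor:positroid}
If $1<k\le n$, then
$\Hilb(R_{n,k+1,n-k+1};q)=\sum_{g\in\Bound(k,n)}q^{\ell(g)}$.
\end{corollary}

\begin{proof}
Adding $k$ identifies $\PP_{n,k+1,n-k+1}$ with $\Bound(k,n)$. Take the coefficient
of $z_1\cdots z_n$ in Corollary~\ref{cor:main}.
\end{proof}

\begin{remark}\label{rmk:example}
Here is the proof of Theorem~\ref{thm:line} for $n=4$. Put
$H=h_4+q\,h_1h_3+q^2h_2^2$. For $(a,b)=(2,3)$ and $(a,b)=(3,2)$, the relations
\eqref{eq:FA} and \eqref{eq:FB} read
\[
H=\F_{4,2,3}\le\F_{4,2,2}+q^2h_1h_3
\qquad\text{and}\qquad
\F_{4,2,2}+q^2h_1h_3=\F_{4,3,2}\le H .
\]
They force $\F_{4,2,2}=H-q^2h_1h_3=h_4+q\,h_1h_3+q^2s_{22}$. On the other side,
the windows $f(1)f(2)f(3)f(4)$ of the elements of $\PP_{4,2,2}$ are $1234$ in
length $0$; $2134$, $1324$, $1243$, $0235$ in length $1$; and $2143$, $0325$ in
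length $2$. Their descent sets give the same function.
\end{remark}

\section{Future directions}\label{sec:future}

By Corollaries~\ref{cor:GB} and~\ref{cor:main}, equality holds in \eqref{eq:FB},
so the maps \eqref{eq:surj} are isomorphisms. Our proof obtains this only from the
chain of inequalities, and it does not produce a basis.

\begin{problem}
For $n,a,b$ as in Theorem~\ref{thm:main}, construct an explicit basis
$\{v_f:f\in\PP_{n,a,b}\}$ of $R_{n,a,b}$ in which $v_f$ is homogeneous of degree
$\ell(f)$.
\end{problem}

The obvious candidate, the monomial in which $x_i$ has exponent
$\#\{j\in\ZZ:j<i,\ f(j)>f(i)\}$, does not work. The two elements of length $2$ in
Remark~\ref{rmk:example} give $x_2x_4$ and $x_1x_3$, which are equal in
$R_{4,2,2}$.

\end{document}
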